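\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\mad}{mad}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of a density bound for critical graphs]{A short proof of a density bound for list- and correspondence-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph list $k$-critical if it is minimal under inclusion among the graphs that are not $(k-1)$-list-colorable. Bradshaw recently used the potential method to prove that for $k\geq 4$, such a graph is either $K_k$ or has average degree above $k-1+\frac1{28}$, and that $\frac1{28}$ can be replaced by $\frac1{24}$ when $k\geq352$. We give a short direct proof, based on greedy coloring, Hall's theorem, and an edge count. It yields the constant $\frac1{14}$ for every $k\geq4$, as well as the constant $\frac{k-5}{8k-9}$, which tends to $\frac18$.

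Like Bradshaw's theorem, our bounds also apply to correspondence coloring (DP-coloring).
\end{abstract}

\maketitle

\section{Introduction}
Graphs in this paper are finite and simple. Parallel edges occur only in one auxiliary \emph{multigraph}, which is never colored.

\subsection{Background: Proper coloring}
A \emph{$k$-critical} graph is one that is minimal under inclusion among the graphs with no proper $(k-1)$-coloring. Its degrees are all at least $k-1$, and a question going back to Dirac~\cite{Dirac} asks how far its average degree must exceed $k-1$. Let $f(n,k)$ be the least size of a $k$-critical graph of order $n$, and let $g(k)=\liminf_{n\to\infty}\frac2n f(n,k)-(k-1)$.

Gallai~\cite{Gallai} proved that in a $k$-critical graph, the vertices of degree $k-1$ induce a subgraph whose blocks are cliques and odd cycles. From this he obtained $g(k)\geq\frac{k-3}{k^2-3}$ for $k\geq4$. Half a century later, Kostochka and Yancey~\cite{KY} found the exact value $g(k)=\frac{k-3}{k-1}$.

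\subsection{Background: List coloring and correspondence coloring}
A graph $G$ is \emph{$r$-list-colorable} if, whenever each vertex receives a list of $r$ colors, $G$ can be properly colored from these lists. Dvo\v r\'ak and Postle~\cite{DP} generalized this notion as follows. An \emph{$r$-fold cover} $(H,L)$ of $G$ consists of a graph $H$, whose vertices are called \emph{nodes}, and a partition of $V(H)$ into independent sets $L(v)$ of size $r$, one for each $v\in V(G)$. The edges of $H$ between $L(u)$ and $L(v)$ must form a matching, which is empty if $uv\notin E(G)$. An \emph{$(H,L)$-coloring} picks one node from each set $L(v)$ so that no two of the picked nodes are adjacent. If every $r$-fold cover admits such a coloring, then $G$ is \emph{correspondence $r$-colorable}.

\emph{List $k$-critical} and \emph{correspondence $k$-critical} graphs are defined like $k$-critical graphs, using these two kinds of $(k-1)$-colorability. The analogues of $g(k)$ are denoted by $g_\ell(k)$ and $g_{DP}(k)$.

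Gallai's description of the blocks extends to list coloring by work of Borodin~\cite{Borodin} and of Erd\H os, Rubin, and Taylor~\cite{ERT}. It extends to correspondence coloring, once even cycles are allowed, by work of Bernshteyn, Kostochka, and Pron~\cite{BKP}. Gallai's bound therefore holds in both settings. For list coloring it was improved in \cite{KS,KR,CR,Rabern}, and Bradshaw, Choi, Kostochka, and Xu~\cite{BCKX} later showed that $g_\ell(k)$ and $g_{DP}(k)$ are at least $\lceil\frac{k^2-7}{2k-7}\rceil^{-1}$ for $k\geq5$. These bounds all tend to $0$ as $k$ grows. The first one that does not is due to Bradshaw.

\begin{theorem}[{\cite[Theorems 1.8 and 1.9]{Bradshaw}}]
\label{thm:Bradshaw}
Suppose that $\lambda=28$ and $k\geq47$, or that $\lambda=24$ and $k\geq352$. If $G\neq K_k$ is a correspondence $k$-critical or list $k$-critical graph on $n$ vertices, then
\begin{equation}
\label{eqn:Bradshaw}
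2|E(G)|\geq\Big(k-1+\frac1\lambda\Big)n+\frac{k-1}{\lambda}.
\end{equation}
\end{theorem}

\subsection{Our results}
We give a short proof of Theorem~\ref{thm:Bradshaw} in a stronger form. For $k\geq4$, let
\[
\gamma_k=\max\left\{\frac{k-5}{8k-9},\ \frac{k-3}{k^2-3}\right\}.
\]
The first term is the new one. The second is Gallai's, and it matters only for $k\leq9$.

\begin{theorem}
\label{thm:intro}
Let $k\geq4$. If $G\neq K_k$ is a correspondence $k$-critical or list $k$-critical graph on $n$ vertices, then
\[
2|E(G)|\geq(k-1+\gamma_k)n>\Big(k-1+\frac1{14}\Big)n.
\]
Moreover, \eqref{eqn:Bradshaw} holds with $\lambda=28$ for all $k\geq4$, and with $\lambda=24$ for all $k\geq13$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
$k$ & 10 & 20 & 50 & 100 & 352 & 1000\\
\hline
\cite{BCKX} & $\mathbf{.1250}$ & $.0833$ & $.0370$ & $.0192$ & $.0056$ & $.0019$\\
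Theorem~\ref{thm:Bradshaw} & -- & -- & $.0357$ & $.0357$ & $.0416$ & $.0416$\\
Theorem~\ref{thm:intro} & $.0721$ & $\mathbf{.0993}$ & $\mathbf{.1150}$ & $\mathbf{.1201}$ & $\mathbf{.1236}$ & $\mathbf{.1245}$\\
\hline
\end{tabular}
\medskip
\caption{Three lower bounds on $g_\ell(k)$ and $g_{DP}(k)$, rounded down.}
\label{table:1}
\end{table}

Table~\ref{table:1} compares this with the earlier bounds. As in \cite{Bradshaw}, a Brooks-type theorem follows. Here $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$.

\begin{corollary}
For $d\geq3$, every $K_{d+1}$-free graph $G$ with $\mad(G)<d+\gamma_{d+1}$ is correspondence $d$-colorable. In particular, $\mad(G)\leq d+\frac1{14}$ suffices.
\end{corollary}
\begin{proof}
Otherwise, apply Theorem~\ref{thm:intro} to a correspondence $(d+1)$-critical subgraph of $G$.
\end{proof}

\subsection{Our approach}
Call a vertex \emph{low} if its degree is $k-1$ and \emph{high} if its degree is larger. Gallai's bound is weak when the low vertices form large cliques, since these send few edges to the high vertices. The proof in \cite{Bradshaw} excludes such cliques from a minimum counterexample. To make the induction work, it passes to a statement about multigraphs with variable list sizes \cite[Theorem 2.1]{Bradshaw}. It then uses upper and lower bounds on the potentials of vertex sets, the structure of uncolorable covers of cliques, two reductions to smaller instances, and discharging.

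We allow large low cliques and bound their total size instead. The argument takes place in one simple graph with one cover, so the multigraph statement is neither needed nor reproved. If the vertices of a low clique all have the same closed neighborhood, then two of their neighbors have a large degree sum. If they do not, then two vertices of the clique suffice to save a color, and the others can be left for last, which makes room for their high neighbors. Hall's theorem shows that having too many vertices in cliques of the second kind would let us color the whole graph.

Several ingredients come from earlier work. The distinction between the two kinds of cliques, and the use of two nonadjacent common neighbors for the first kind, appear in \cite[Section 3]{Bradshaw}. We color these two neighbors as in Lov\'asz's proof of Brooks' theorem~\cite{Lovasz}. The closest precedent for our treatment of the second kind is the work of Kierstead and Rabern~\cite[Section 3]{KR}, which builds on that of Kostochka and Stiebitz~\cite{KS}. They orient an auxiliary bipartite graph that records the adjacencies between vertices of degree $k$ and low copies of $K_{k-1}$. The new point in our Lemma~\ref{lem:mixed} is to give the auxiliary graph one edge per clique vertex, with two exceptions in each clique, so that cliques of all sizes and high vertices of all degrees are handled together. Our way of saving a color is the operation behind the weak degeneracy of Bernshteyn and Lee~\cite{BL}.

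\subsection{Preliminaries}
The degree, neighborhood, and closed neighborhood of a vertex $v$ in $G$ are denoted by $d(v)$, $N(v)$, and $N[v]$. For a function $h$ and a set $Y$, let $h(Y)=\sum_{y\in Y}h(y)$.

Apart from basic facts about blocks, the only result that we assume is Hall's theorem~\cite{Hall}: a finite family of sets has distinct representatives if, for every $j$, any $j$ members of the family together contain at least $j$ elements. We use it in the following standard form (compare Hakimi~\cite{Hakimi}).

\begin{lemma}
\label{lem:Hall}
Let $M$ be a multigraph, and let $h:V(M)\to\{1,2,\dots\}$ satisfy $|E(M)|>h(V(M))$. Then there is a nonempty set $U\subseteq V(M)$ such that each $u\in U$ can be assigned $h(u)$ incident edges of $M[U]$, with no edge assigned twice.
\end{lemma}
\begin{proof}
Let $U$ be a minimal set with $|E(M[U])|>h(U)$; clearly $U\neq\emptyset$. For each nonempty $Y\subseteq U$, the number of edges of $M[U]$ that meet $Y$ is
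\[
|E(M[U])|-|E(M[U\setminus Y])|>h(U)-h(U\setminus Y)=h(Y).
\]
Apply Hall's theorem to the family that contains, for each $u\in U$, $h(u)$ copies of the set of edges of $M[U]$ at $u$.
\end{proof}

\section{Critical covers}
\subsection{Setup}
Let $(H,L)$ be a cover of $G$. A \emph{partial coloring} $\phi$ picks pairwise nonadjacent nodes $\phi(v)\in L(v)$ for some of the vertices $v$ of $G$. The cover is \emph{critical} if $G$ has no $(H,L)$-coloring, but every proper subset of $V(G)$ is the domain of a partial coloring. In Section~\ref{sec:density} we derive Theorem~\ref{thm:intro} from the next statement.

\begin{theorem}
\label{thm:main}
Let $k\geq4$, and let $G$ be a $K_k$-free graph on $n$ vertices that has a critical $(k-1)$-fold cover $(H,L)$. Then $2|E(G)|\geq(k-1+\gamma_k)n$.
\end{theorem}

We fix such $k$, $G$, and $(H,L)$ until the end of Section~\ref{sec:counting}, and we set
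\[
r=k-1,\qquad \epsilon(v)=d(v)-r,\qquad \sigma=\sum_{v\in V(G)}\epsilon(v)=2|E(G)|-rn.
\]
Our task is to show that $\sigma\geq\gamma_kn$.

\subsection{Properties of a critical cover}
Let $\phi$ be a partial coloring. For an uncolored vertex $v$, let $d_\phi(v)$ be the number of uncolored neighbors of $v$, and let $L_\phi(v)$ be the set of nodes of $L(v)$ with no neighbor among the picked nodes. When we extend a partial coloring step by step, $\phi$ always denotes the current one.

Coloring a neighbor of $v$ lowers $d_\phi(v)$ by one and $|L_\phi(v)|$ by at most one. Thus $|L_\phi(v)|-d_\phi(v)$ never decreases, and comparison with the empty coloring gives
\begin{equation}
\label{eqn:greedy}
|L_\phi(v)|\geq d_\phi(v)-\epsilon(v).
\end{equation}
We call $v$ \emph{safe} if $|L_\phi(v)|>d_\phi(v)$. A safe vertex stays safe until it is colored.

A coloring of $G-v$ does not extend to $v$, so \eqref{eqn:greedy} shows that $\epsilon(v)\geq0$ for every $v$. Hence each vertex is either low, with $\epsilon(v)=0$, or high, with $\epsilon(v)\geq1$. The low vertices induce a subgraph that we denote by $\mathcal L$.

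\begin{lemma}
\label{lem:greedy}
Let $\phi$ be a partial coloring.
\begin{enumerate}
\item[(a)] If $u$ and $v$ are adjacent uncolored low vertices with $d_\phi(u)>d_\phi(v)$, then $u$ can be colored so that $v$ is safe.
\item[(b)] If all uncolored vertices are low, and each component of the graph that they induce contains a safe vertex, then $\phi$ extends to $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eqn:greedy}, $|L_\phi(u)|>d_\phi(v)$. If $v$ is already safe, use any node of $L_\phi(u)$. Otherwise $|L_\phi(u)|>|L_\phi(v)|$, so some node of $L_\phi(u)$ has no neighbor in $L_\phi(v)$. Using this node lowers $d_\phi(v)$ without changing $L_\phi(v)$, which makes $v$ safe by \eqref{eqn:greedy}.

(b) In each component, color the vertices in order of nonincreasing distance from a safe vertex. Every vertex but the last has an uncolored neighbor at its turn, so it can be colored by \eqref{eqn:greedy}. The last vertex is safe.
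\end{proof}

The next lemma is the version of Gallai's block theorem given by \cite{BKP}. To be self-contained, we include a proof, along the lines of \cite{BL}.

\begin{lemma}
\label{lem:blocks}
Every block of $\mathcal L$ is a cycle or a clique on at most $r$ vertices.
\end{lemma}
\begin{proof}
First, every $2$-connected induced subgraph $F$ of $\mathcal L$ is regular. If not, then $F$ has an edge $uv$ with $d_F(u)>d_F(v)$. Color $G-V(F)$, and then color $u$ so that $v$ is safe. Since $F-u$ is connected, Lemma~\ref{lem:greedy}(b) gives a coloring of $G$, a contradiction.

Now let $B$ be a block with at least three vertices. Let $Q$ be the vertex set of a largest clique of $B$ if $B$ has a triangle, and of an induced cycle of $B$ otherwise. As $G$ is $K_{r+1}$-free, it suffices to show that $Q=V(B)$. If this fails, then by $2$-connectivity $B$ has a path with distinct ends in $Q$ and a nonempty interior disjoint from $Q$. Let $P$ be a shortest such path. Both $G[Q]$ and $G[Q\cup V(P)]$ are $2$-connected, hence regular, so every vertex of $Q$ has a neighbor in the interior of $P$. If the interior is a single vertex, then this vertex is adjacent to all of $Q$, contrary to the choice of $Q$. Otherwise, an edge from $Q\setminus V(P)$ to the interior of $P$ yields a shorter path, contrary to the choice of $P$.
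\end{proof}

\section{Low cliques}
In this section we bound the total size of the low cliques in terms of $\sigma$. Let $C$ be the set of cut-vertices of $\mathcal L$. A \emph{cell} is the vertex set of a component of $\mathcal L-C$ with maximum degree at least $3$. Distinct cells are disjoint, and no edge joins them.

A vertex of $\mathcal L-C$ lies in only one block of $\mathcal L$, so each cell $K$ lies in a single block. By Lemma~\ref{lem:blocks}, this block is a clique. Therefore $K$ is a clique with $4\leq|K|\leq r$, and its vertices have the same closed neighborhood in $\mathcal L$. We call $K$ \emph{uniform} if they also have the same closed neighborhood in $G$, and \emph{mixed} otherwise.

\begin{lemma}
\label{lem:uniform}
$\displaystyle\sum_{K\text{ uniform}}|K|(|K|-1)\leq2r\sigma$.
\end{lemma}
\begin{proof}
Let $K$ be a uniform cell, let $t=|K|$, and let $v\in K$. The set $N[v]$ has $k$ vertices, so two of them, say $y$ and $z$, are nonadjacent. As $K$ is uniform, $y$ and $z$ lie outside $K$ and are adjacent to all of $K$. We claim that
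\begin{equation}
\label{eqn:yz}
\epsilon(y)+\epsilon(z)\geq t-1.
\end{equation}

Suppose not, and let $\phi$ be a coloring of $G-(K\cup\{y,z\})$. Then $d_\phi(y)=d_\phi(z)=t$ and $d_\phi(v)=t+1$. By \eqref{eqn:greedy}, the sets $L_\phi(y)$ and $L_\phi(z)$ are nonempty and together contain at least $t+2$ nodes. If $v$ is safe, color $y$ and $z$ arbitrarily. Otherwise $|L_\phi(v)|=t+1$. By the pigeonhole principle, either some node of $L_\phi(y)\cup L_\phi(z)$ has no neighbor in $L_\phi(v)$, or two of these nodes, necessarily one from each set, have the same neighbor in $L_\phi(v)$. So we can color $y$ and $z$ while removing at most one node from $L_\phi(v)$. In either case $v$ is now safe, and Lemma~\ref{lem:greedy}(b) gives a coloring of $G$. This contradiction proves \eqref{eqn:yz}.

Since $t\leq r$, \eqref{eqn:yz} implies that $|K|-1\leq\sum_{x\in N(v)}\min\{\epsilon(x),r\}$. Summing over all vertices $v$ of all uniform cells, we obtain
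\[
\sum_{K\text{ uniform}}|K|(|K|-1)\leq\sum_{x\in V(G)}(r+\epsilon(x))\min\{\epsilon(x),r\}\leq\sum_{x\in V(G)}2r\epsilon(x)=2r\sigma.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:mixed}
$\displaystyle\sum_{K\text{ mixed}}(|K|-3)\leq2\sigma$.
\end{lemma}
\begin{proof}
In each mixed cell $K$, fix two vertices with different closed neighborhoods, and call them \emph{anchors}. For every other vertex $v\in K$, choose an anchor $w(v)\in K$ with $N[w(v)]\neq N[v]$. These two sets have the same size, so we can choose a vertex
\[
x(v)\in N[v]\setminus N[w(v)].
\]
It is high, because $v$ and $w(v)$ have the same closed neighborhood in $\mathcal L$.

Form a bipartite multigraph $M$ whose vertices are the mixed cells and the high vertices. For each non-anchor vertex $v$ of a mixed cell $K$, it has an edge $e_v$ joining $K$ to $x(v)$. Let $h(K)=1$ for each mixed cell $K$, and let $h(x)=\epsilon(x)+1\leq2\epsilon(x)$ for each high vertex $x$. If the lemma is false, then
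\[
|E(M)|=\sum_{K\text{ mixed}}(|K|-2)>2\sigma+\sum_{K\text{ mixed}}1\geq h(V(M)).
\]
Take the nonempty set $U$ and the assignment of edges given by Lemma~\ref{lem:Hall}. Write $U=\mathcal K\cup X$, where $\mathcal K$ consists of cells and $X$ of high vertices.

For $K\in\mathcal K$, let $e_{v_K}$ be the edge assigned to $K$, and let $w_K=w(v_K)$. The vertex $x(v_K)$ lies in $X$, and it is adjacent to $v_K$ but not to $w_K$. Call the vertices of $K\setminus\{v_K,w_K\}$ \emph{reserved}. If an edge $e_v$ is assigned to $x\in X$, then $v$ is a neighbor of $x$ in some cell $K\in\mathcal K$. Here $v\neq v_K$ because no edge is assigned twice, and $v\neq w_K$ because $v$ is not an anchor. Hence
\begin{equation}
\label{eqn:reserved}
\text{every $x\in X$ has at least $\epsilon(x)+1$ reserved neighbors.}
\end{equation}

We now color $G$. By criticality, we can color all vertices outside $X\cup\bigcup_{K\in\mathcal K}K$. Next we take the vertices $x\in X$ one at a time. For each, we let $\mathcal K_x=\{K\in\mathcal K:x(v_K)=x\}$ and perform three steps.
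\begin{enumerate}
\item[(S1)] For each $K\in\mathcal K_x$ with $d_\phi(v_K)\neq d_\phi(w_K)$, color one of $v_K,w_K$ so that the other is safe.
\item[(S2)] Color $x$.
\item[(S3)] For each $K\in\mathcal K_x$ not treated in (S1), color $w_K$ so that $v_K$ is safe.
\end{enumerate}
The families $\mathcal K_x$ partition $\mathcal K$, so the cells of $\mathcal K_x$ are entirely uncolored when we reach $x$. Also, coloring a vertex of one cell does not affect $d_\phi$ on any other cell. Step (S1) is possible by Lemma~\ref{lem:greedy}(a). Step (S2) is possible by \eqref{eqn:greedy} and \eqref{eqn:reserved}, since no reserved vertex has been colored. A cell $K$ in (S3) had $d_\phi(v_K)=d_\phi(w_K)$ before $x$ was colored, so it now has $d_\phi(w_K)=d_\phi(v_K)+1$, and Lemma~\ref{lem:greedy}(a) applies again.

When all of $X$ has been colored, the uncolored vertices form one low clique for each $K\in\mathcal K$, and each of these cliques contains a safe vertex. Lemma~\ref{lem:greedy}(b) completes the coloring of $G$, a contradiction.
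\end{proof}

\section{Counting}
\label{sec:counting}
\subsection{A counting lemma for cut-vertices}
Let $n_0$ be the number of low vertices, and let $m$ be the number of edges joining a low vertex to a high vertex. Each high vertex $x$ has $\epsilon(x)\geq1$, and hence $d(x)\leq(r+1)\epsilon(x)$. Therefore
\begin{equation}
\label{eqn:basic}
n\leq n_0+\sigma,\qquad m\leq(r+1)\sigma,\qquad 2|E(\mathcal L)|=rn_0-m.
\end{equation}

\begin{lemma}
\label{lem:cut}
$(r-1)|C|\leq n_0+m$.
\end{lemma}
\begin{proof}
Every block $B$ of $\mathcal L$ with $b\geq2$ vertices satisfies
\[
2|E(B)|\leq(r+1)(b-1)-(r-1).
\]
For a clique this says that $(b-2)(r-b)\geq0$, and for a cycle it says that $(r-1)(b-2)\geq2$, so it follows from Lemma~\ref{lem:blocks}. There are at least $|C|$ such blocks, and their values of $b-1$ add up to at most $n_0$. Summing over these blocks gives $rn_0-m\leq(r+1)n_0-(r-1)|C|$.
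\end{proof}

\subsection{The counting argument}
We now prove Theorem~\ref{thm:main}. In $\mathcal L-C$, a vertex of a cell $K$ has degree $2+(|K|-3)$, and every other vertex has degree at most $2$. Since each cell has between $4$ and $r$ vertices, Lemmas~\ref{lem:uniform} and~\ref{lem:mixed} give
\[
2|E(\mathcal L-C)|\leq2(n_0-|C|)+\sum_{K}|K|(|K|-3)\leq2(n_0-|C|)+4r\sigma.
\]
At most $r|C|$ edges of $\mathcal L$ meet $C$, so by Lemma~\ref{lem:cut},
\[
rn_0-m=2|E(\mathcal L)|\leq2n_0+2(r-1)|C|+4r\sigma\leq4n_0+2m+4r\sigma.
\]
By \eqref{eqn:basic}, it follows that $(r-4)n_0\leq3m+4r\sigma\leq(7r+3)\sigma$. For $r\geq4$, the bound $n\leq n_0+\sigma$ now yields $(r-4)n\leq(8r-1)\sigma$, which is trivially true for $r=3$. Thus
\[
\sigma\geq\frac{k-5}{8k-9}\,n.
\]

It remains to recover Gallai's bound. By Lemma~\ref{lem:blocks}, a low vertex outside $C$ has at most $r-1$ low neighbors, so $n_0\leq|C|+m$. Multiplying by $r-1$ and using Lemma~\ref{lem:cut}, we get $(r-2)n_0\leq rm\leq r(r+1)\sigma$. Hence $(r-2)n\leq(r^2+2r-2)\sigma$, that is, $\sigma\geq\frac{k-3}{k^2-3}n$. This proves Theorem~\ref{thm:main}.\qed

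\section{Density of critical graphs}
\label{sec:density}
Finally, we pass from critical covers to critical graphs.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
If $G$ is correspondence $k$-critical, then any $(k-1)$-fold cover of $G$ with no coloring is critical. If $G$ is list $k$-critical, take lists $A(v)$ of size $k-1$ from which $G$ cannot be colored. Let $L(v)=\{v\}\times A(v)$, and join $(u,c)$ to $(v,c)$ whenever $uv\in E(G)$ and $c\in A(u)\cap A(v)$. The partial colorings of this cover correspond to the proper partial colorings from the lists, so this cover is critical too.

In both cases $G$ is $K_k$-free, since a copy of $K_k$ would be a proper subgraph that is not $(k-1)$-colorable. So Theorem~\ref{thm:main} gives $2|E(G)|\geq(k-1+\gamma_k)n$. As $G$ has minimum degree at least $k-1$, we have $n\geq k$, and therefore
\[
2|E(G)|-(k-1)n\geq\frac{\gamma_k}{2}(n+k-1).
\]
Thus \eqref{eqn:Bradshaw} holds whenever $\gamma_k\geq\frac2\lambda$. For $k\geq13$ we have $\frac{k-5}{8k-9}\geq\frac1{12}$, which settles $\lambda=24$. Also, $\frac{k-5}{8k-9}>\frac1{14}$ for $k\geq11$, and $\frac{k-3}{k^2-3}>\frac1{14}$ for $4\leq k\leq10$, the latter inequality being equivalent to $(k-7)^2<10$. Hence $\gamma_k>\frac1{14}$ for all $k\geq4$, which gives the strict inequality in the theorem and settles $\lambda=28$.
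\end{proof}

The cover in a \emph{minimal triple}, as defined in \cite[Section 5]{Bradshaw}, is critical in our sense. Theorem~\ref{thm:main} therefore also implies \cite[Theorem 5.1]{Bradshaw}, and with it the application to constraint satisfaction problems given there, with the constant $\frac1{14}$ for all $k\geq4$.

\begin{thebibliography}{99}

\bibitem{BKP}
A.~Bernshteyn, A.~Kostochka, and S.~Pron.
On DP-coloring of graphs and multigraphs.
\emph{Sib. Math. J.}, 58:28--36, 2017.

\bibitem{BL}
A.~Bernshteyn and E.~Lee.
Weak degeneracy of graphs.
\emph{J. Graph Theory}, 103:607--634, 2023. arXiv:2111.05908.

\bibitem{Borodin}
O.~V. Borodin.
\emph{Problems of colouring and of covering the vertex set of a graph by induced subgraphs} (in Russian).
PhD thesis, Novosibirsk, 1979.

\bibitem{Bradshaw}
P.~Bradshaw.
Density of list- and correspondence-critical graphs.
arXiv:2608.06757, 2026.

\bibitem{BCKX}
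P.~Bradshaw, I.~Choi, A.~Kostochka, and J.~Xu.
A lower bound on the number of edges in DP-critical graphs.
arXiv:2409.00937, 2024.

\bibitem{CR}
D.~W. Cranston and L.~Rabern.
Edge lower bounds for list critical graphs, via discharging.
\emph{Combinatorica}, 38:1045--1065, 2018.

\bibitem{Dirac}
G.~A. Dirac.
A theorem of R.~L. Brooks and a conjecture of H.~Hadwiger.
\emph{Proc. London Math. Soc. (3)}, 7:161--195, 1957.

\bibitem{DP}
Z.~Dvo\v r\'ak and L.~Postle.
Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8.
\emph{J. Combin. Theory Ser. B}, 129:38--54, 2018.

\bibitem{ERT}
P.~Erd\H os, A.~L. Rubin, and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{Gallai}
T.~Gallai.
Kritische Graphen I.
\emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 8:165--192, 1963.

\bibitem{Hakimi}
S.~L. Hakimi.
On the degrees of the vertices of a directed graph.
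\emph{J. Franklin Inst.}, 279:290--308, 1965.

\bibitem{Hall}
P.~Hall.
On representatives of subsets.
\emph{J. London Math. Soc.}, 10:26--30, 1935.

\bibitem{KR}
H.~A. Kierstead and L.~Rabern.
Improved lower bounds on the number of edges in list critical and online list critical graphs.
\emph{J. Combin. Theory Ser. B}, 140:147--170, 2020. arXiv:1406.7355.

\bibitem{KS}
A.~V. Kostochka and M.~Stiebitz.
A new lower bound on the number of edges in colour-critical graphs and hypergraphs.
\emph{J. Combin. Theory Ser. B}, 87:374--402, 2003.

\bibitem{KY}
A.~Kostochka and M.~Yancey.
Ore's conjecture on color-critical graphs is almost true.
\emph{J. Combin. Theory Ser. B}, 109:73--101, 2014.

\bibitem{Lovasz}
L.~Lov\'asz.
Three short proofs in graph theory.
\emph{J. Combin. Theory Ser. B}, 19:269--271, 1975.

\bibitem{Rabern}
L.~Rabern.
A better lower bound on average degree of $k$-list-critical graphs.
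arXiv:1608.06989, 2016.

\end{thebibliography}

\bigskip
\noindent\emph{Correction to Section 1.3.} The range in which Gallai's term gives the maximum in $\gamma_k$ should read $k\leq10$, as used in Section~\ref{sec:density}.

\end{document}
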